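\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\muM}{\mu_\mathrm{M}}
\newcommand{\Sin}{\Sigma_\mathrm{in}}
\newcommand{\Sout}{\Sigma_\mathrm{out}}

\begin{document}

\title{One-sided collapse of radial snaking in two and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the line, the Swift--Hohenberg equation supports localized roll patterns of arbitrary width throughout a parameter interval around the Maxwell point. Numerical continuation and perturbation theory suggest that this interval shrinks to a point for radial patterns in higher dimensions. We show that only its upper part is lost. Above the Maxwell point, all localized radial solutions in two and three dimensions obey a common exponential bound. For odd nonlinearities, such as the cubic--quintic one, arbitrarily large localized radial solutions exist for almost every positive parameter value below the Maxwell point. For general nonlinearities, including the quadratic--cubic one, we assume that the one-dimensional equation has two nondegenerate pulses whose energies have opposite signs; just below the Maxwell point, this follows from standard snaking hypotheses. We prove that the number of localized radial solutions then grows at least exponentially with their radius, and that every parameter interval on which the assumption holds contains an unbounded branch.
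\end{abstract}


\section{Introduction}

Patches of a periodic pattern surrounded by a featureless background are seen in fluids, in optical cavities, and in dryland vegetation; see \cite{Review} for a survey. The standard model for such states is the Swift--Hohenberg equation
\begin{equation}\label{e:SH}
U_t=-(1+\Delta)^2U-\mu U+g(U),\qquad x\in\R^n,\quad \mu>0,
\end{equation}
with the quadratic--cubic nonlinearity $g(U)=\nu U^2-U^3$ or the cubic--quintic nonlinearity $g(U)=\nu U^3-U^5$. We ask for which values of $\mu$ this equation has stationary localized radial solutions of arbitrarily large size.

For $n=1$, rolls have less energy than the state $U=0$ on one side of the Maxwell point and more energy on the other side. A front between the two states can nevertheless be stationary on both sides, because it is pinned by the rolls \cite{Pomeau}. Wherever such fronts are transverse, there are localized rolls of arbitrary width. They lie on snaking branches that sweep across the pinning region \cite{Beck}.

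For $n>1$, small spots and rings bifurcate from $\mu=0$ \cite{Lloyd,McCalla2,Hill}. When these are continued numerically in the plane, the snaking branches become narrower as the patterns grow \cite{McCalla}. Bramburger et al.\ \cite{Radial} explained this collapse. Under hypotheses that they checked numerically, they showed that a solution which stays near one family of rolls from a fixed radius onwards can have a long plateau only if $\mu$ is close to the Maxwell point. Their existence results for $n=2,3$ concern solutions defined outside a large ball. Their analysis leaves open what happens to solutions that move away from the family of rolls, and hence whether large radial patterns can exist at all away from the Maxwell point.

In this paper, we show that the answer differs on the two sides of the Maxwell point. To describe the mechanism, we write the radial steady-state equation for $U(x)=u(|x|)$ as the system
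\begin{equation}\label{e:ode}
u'=p,\qquad p'=w-u-\frac{n-1}{r}p,\qquad w'=q,\qquad q'=-w-F'(u)-\frac{n-1}{r}q
\end{equation}
for $Y=(u,p,w,q)$, where $F(u)=\frac{\mu}{2}u^2-\int_0^ug$. Along solutions,
\begin{equation}\label{e:H}
\cH(Y)=pq+uw-\frac{w^2}{2}+F(u)\qquad\text{satisfies}\qquad \frac{\rd}{\rd r}\cH(Y)=-\frac{2(n-1)}{r}\,pq .
\end{equation}
We may think of $\cH$ as a radial stress, which must vanish in the far field. If a one-dimensional pulse with energy $E$ is bent into a ring of radius $r$, then $\cH$ changes by about $(n-1)E/r$ across the ring. Above the Maxwell point, all large structures have positive energy, and their contributions cannot cancel. Below the Maxwell point, wide pulses have negative energy, while narrow pulses can still have positive energy. Rings of the two kinds lock to each other through their oscillatory tails, and a suitable mixture balances the stress. Our results are as follows:
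\begin{compactitem}
\item Above the Maxwell point, we bound the size of all localized radial solutions for $n=2,3$. No assumption is made on their shape (Theorem~\ref{t:above}).
\item For odd nonlinearities and $n=2,3$, we find arbitrarily large localized radial solutions for almost every $\mu$ below the Maxwell point (Theorem~\ref{t:odd}). For the cubic--quintic equation, the Maxwell point is therefore the exact threshold, up to a null set and with no hypotheses left to verify.
\item If there are two nondegenerate pulses with energies of opposite signs, we construct exponentially many localized radial solutions, as well as unbounded branches, for every $n>1$ (Theorem~\ref{t:below}).
\item We derive this assumption from the snaking hypotheses of \cite{Beck,Radial} on an interval whose upper endpoint is the Maxwell point (\S\ref{s:appl}).
\end{compactitem}

Several ingredients have a history. The averaged equation for $\cH$ along a family of periodic orbits is due to \cite{Radial}. The locking of pulses near a saddle-focus goes back to Devaney \cite{Devaney}; see also \cite{Buffoni}. Curved one-dimensional patterns were studied by formal asymptotics in \cite{Glasner}, and clusters of radial layers for second-order equations were constructed in \cite{Malchiodi}. The proof of Theorem~\ref{t:odd} combines the minimax scheme of Berestycki and Lions \cite{BL} with the monotonicity argument of Struwe and Jeanjean \cite{Struwe,Jeanjean}. Infinitely many solutions of fourth-order equations were obtained in \cite{dAvenia} under conditions of Berestycki--Lions type, in which a constant state supplies the negative energy. Here, no such constant needs to exist.

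We state our results in \S\ref{s:results} and apply them to the two standard nonlinearities in \S\ref{s:appl}. The proof of Theorem~\ref{t:below} occupies the next four sections: we treat the core and the far field in \S\ref{s:core}, the passage along a pulse in \S\ref{s:pulses}, the matching problem in \S\ref{s:matching}, and the averaged vector field in \S\ref{s:avg}. Theorems~\ref{t:above} and~\ref{t:odd} are proved in \S\ref{s:above} and \S\ref{s:odd}, respectively.


\section{Main results}\label{s:results}

We consider a class of nonlinearities that contains both examples above.

\begin{hypothesis}\label{h:g}
The function $g$ is a real polynomial of odd degree with negative leading coefficient, and $g(0)=g'(0)=0$.
\end{hypothesis}

A \emph{localized radial solution} is a solution of (\ref{e:ode}) that extends continuously to $r=0$ with $p(0)=q(0)=0$ and tends to zero as $r\to\infty$. For integer $n$, these are the smooth radial steady states of (\ref{e:SH}) that vanish at infinity. The energy in $n$ dimensions is
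\[
\cE_n(U,\mu)=\int_{\R^n}\Big(\frac12(U+\Delta U)^2+F(U)\Big)\rd x,
\]
and we write $\cL=\frac12(u+u'')^2+F(u)$ for its one-dimensional density. We define the Maxwell point by
\begin{equation}\label{e:muM}
\muM:=\inf\{\mu\geq0:\ \cE_1(u,\mu)\geq0\text{ for all }u\in H^2(\R)\}.
\end{equation}
This number is finite, since $F\geq0$ for large $\mu$, and the infimum is attained. Any periodic function with negative mean energy forces $\mu<\muM$. Thus, $\muM$ is at least as large as the Maxwell point of any family of rolls, and the two agree when those rolls minimize the mean energy at $\mu=\muM$.

Our first result applies above the Maxwell point.

\begin{theorem}\label{t:above}
Assume Hypothesis~\ref{h:g}, and let $n\in\{2,3\}$.
\begin{compactenum}[(i)]
\item For each $\mu_1>\muM$, there is a constant $C$ such that every localized radial solution with $\muM<\mu\leq\mu_1$ satisfies
\[
\int_0^\infty u(r)^2\,r^{n-2}\,\rd r\leq C(\mu-\muM)^{1-n}.
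\]
\item For each $\mu>\muM$, there are constants $C_\mu,c_\mu>0$ such that every localized radial solution satisfies $|u(r)|\leq C_\mu\re^{-c_\mu r}$ for all $r\geq0$.
\end{compactenum}
\end{theorem}

By (i), a pattern with amplitude of order one that fills a fixed fraction of a ball of radius $L$ requires $\mu-\muM\leq C/L$. Statement (ii) also excludes thin rings of large radius. Our second result shows that $\muM$ cannot be replaced by a smaller number when $g$ is odd.

\begin{theorem}\label{t:odd}
Assume Hypothesis~\ref{h:g}, suppose that $g$ is odd, and let $n\in\{2,3\}$. For almost every $\mu\in(0,\muM)$, there is a sequence of localized radial solutions $U_k$ with $\cE_n(U_k,\mu)\to\infty$ and $\|U_k\|_{L^2(\R^n)}\to\infty$.
\end{theorem}

Next, we drop the symmetry assumption. A \emph{pulse} is a nonzero solution $P(x)$ of (\ref{e:ode}) with $n=1$ that decays as $x\to\pm\infty$; we identify it with its first component. It is \emph{nondegenerate} if $W^u(0)$ and $W^s(0)$ intersect transversely along it inside $\cH^{-1}(0)$.

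\begin{hypothesis}\label{h:pulses}
At $\mu=\mu_0>0$, there are nondegenerate pulses $P_+$ and $P_-$ with $\cE_1(P_+,\mu_0)>0>\cE_1(P_-,\mu_0)$.
\end{hypothesis}

This condition is open in $\mu_0$, and it implies $\mu_0<\muM$. It refers only to the one-dimensional equation.

\begin{theorem}\label{t:below}
Assume Hypotheses~\ref{h:g} and~\ref{h:pulses}, and fix a real number $n>1$.
\begin{compactenum}[(i)]
\item For all $\ell,\kappa>0$, there are $c,L_*>0$ such that, for each $L\geq L_*$, equation (\ref{e:ode}) with $\mu=\mu_0$ has at least $\re^{cL}$ distinct localized radial solutions with
\[
cL^n\leq\int_0^\infty u(r)^2\,r^{n-1}\,\rd r\leq L^n .
\]
Each of them consists of at least $cL$ concentric rings. Every ring is uniformly within $\kappa$ of a translate of $P_+|_{[-\ell,\ell]}$ or $P_-|_{[-\ell,\ell]}$, and both kinds occur.
\item For each open interval $J$ containing $\mu_0$, there is an unbounded connected set of localized radial solutions $(\mu,u)$ in $J\times L^2(r^{n-1}\rd r)$.
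\end{compactenum}
\end{theorem}

These solutions are small in a central ball and oscillate in a surrounding shell whose thickness, in case (i), is proportional to its radius. They do not contradict \cite[Theorem~2.3]{Radial}, since they return to a neighborhood of $Y=0$ between consecutive rings.


\section{Application to the Swift--Hohenberg equation}\label{s:appl}

\subsection{Energy and action}

For $n=1$, system (\ref{e:ode}) is Hamiltonian with conjugate pairs $(u,q)$ and $(w,p)$, and it is reversible under $\mathcal{R}(u,p,w,q)=(u,-p,w,-q)$. Its solutions satisfy $\cL-\cH=(wp)'-2pq$. Hence, every pulse has energy
\begin{equation}\label{e:pulse}
\cE_1(P,\mu)=-2\int_\R pq\,\rd x .
\end{equation}
For a periodic orbit with period $T$ in the level set $\cH=h$, we define the action
\[
A:=-2\oint pq\,\rd x=-\oint(q\,\rd u+p\,\rd w)=\oint\cL\,\rd x-hT .
\]
Varying the middle expression and using Hamilton's equations, we see that
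\begin{equation}\label{e:dA}
\rd A=-T\,\rd h+\Big(\frac12\oint u^2\,\rd x\Big)\rd\mu
\end{equation}
along any smooth family of periodic orbits.

\subsection{Verification of Hypothesis~\ref{h:pulses}}

We say that a \emph{pinned front} exists if, for $n=1$, there is a hyperbolic periodic orbit $\gamma\subset\cH^{-1}(0)$ with $\gamma(0)\in\mathrm{Fix}(\mathcal{R})$ such that $W^u(\gamma)$ and $W^s(0)$ have a transverse intersection inside $\cH^{-1}(0)$. This is the situation described by Hypotheses~4 and~5 of \cite{Radial} at points where their function $G$ has $G_\varphi\neq0$. We denote the action of $\gamma$ by $A_\gamma(\mu)$. It equals the energy of one roll.

\begin{proposition}\label{p:verify}
Assume Hypothesis~\ref{h:g}, and suppose that a pinned front exists at $\mu=\mu_*>0$.
\begin{compactenum}[(i)]
\item If $A_\gamma(\mu_*)<0$ and there is a nondegenerate pulse with positive energy, then Hypothesis~\ref{h:pulses} holds at $\mu_*$.
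\item If $\mu_*=\muM$ and $A_\gamma(\muM)=0$, then there is a $\delta>0$ such that Hypothesis~\ref{h:pulses} holds for every $\mu_0\in(\muM-\delta,\muM)$.
\end{compactenum}
In both cases, $P_-$ can be chosen to contain arbitrarily many rolls.
\end{proposition}

\begin{proof}
We recall how wide pulses arise; compare \cite{Beck}. Take an $\mathcal{R}$-invariant section at $\gamma(0)$ inside $\cH^{-1}(0)$. The reverser interchanges the local stable and unstable curves of $\gamma$, so its curve of fixed points is transverse to both. By reversibility, $W^u(0)$ meets $W^s(\gamma)$ transversely. The inclination lemma shows that the $m$-th iterate of a piece of $W^u(0)$ converges in $C^1$ to the local unstable curve as $m\to\infty$. For large $m$, this iterate therefore meets $\mathrm{Fix}(\mathcal{R})$ near $\gamma(0)$, which gives an even pulse $P_m$. At the intersection point, $W^s(0)=\mathcal{R}W^u(0)$ is $C^1$-close to the local stable curve, so $P_m$ is nondegenerate. The pulse makes $2m+\cO(1)$ turns around $\gamma$, and all but a bounded number of them lie in any prescribed neighborhood of $\gamma$. Hence
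\[
\cE_1(P_m,\mu_*)=2m\,(A_\gamma(\mu_*)+o(1)),
\]
which proves (i).

For (ii), fix a large $m$ and let $P=P_m$ at $\mu=\muM$. We claim that $\cE_1(P,\muM)>0$, and use a cut-and-paste argument in the spirit of \cite{LM}. Choose $x_0>0$ with $P'(x_0)=0$, which is possible on the plateau. As $P$ is even, removing the segment $[-x_0,x_0]$ and inserting a second copy of it produce two functions in $H^2(\R)$. Their energies are nonnegative and add up to $2\cE_1(P,\muM)$. If this number were zero, the longer function would minimize $\cE_1$ and hence solve the differential equation. It agrees with $P$ on a half-line, so it would equal $P$. This would make $P$ periodic on a half-line, which is impossible.

The pulse $P$, the positivity of its energy, and the pinned front all persist for $\mu$ near $\muM$. By (\ref{e:dA}), we have $A_\gamma(\mu)<0$ for such $\mu<\muM$, and (i) applies.
\end{proof}

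\subsection{The two standard nonlinearities}

For the cubic--quintic equation with $\nu>0$, we have $\muM>0$. Indeed, for a nonzero cutoff function $\chi$, the function $a\chi(x/\ell)\cos x$ has negative energy at $\mu=0$ if we first take $a>0$ small and then $\ell$ large. Theorems~\ref{t:above} and~\ref{t:odd} now give the following statement for $n=2,3$ and almost every $\mu>0$: the set of localized radial solutions is unbounded in $L^2(\R^n)$ if and only if $\mu<\muM$.

For the quadratic--cubic equation, Theorem~\ref{t:above} holds for every $\nu$. We do not prove that pinned fronts exist. Their existence is the basic assumption of snaking theory. For $\nu=1.6$, it is supported by the computations in \cite{Radial}, which place the Maxwell point of the rolls at $\mu=0.2004$; see \cite{vdB} for computer-assisted proofs of loops of such fronts. Along any smooth branch of pulses, we have $\frac{\rd}{\rd\mu}\cE_1=\frac12\|P\|_{L^2}^2>0$. The pulses that emerge from $\mu=0$ therefore have positive energy up to their first fold, and they are natural candidates for $P_+$ in Proposition~\ref{p:verify}(i). Whenever the proposition applies, Theorem~\ref{t:below} gives localized radial solutions for $n=2,3$ that contain arbitrarily long roll plateaus, at a fixed parameter value below the Maxwell point.


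\section{Dynamics near the core and in the far field}\label{s:core}

We begin with the solutions that are small on $[0,R]$ or on $[R,\infty)$.

\begin{lemma}\label{l:core}
Fix $n>1$ and $\mu_0>0$. There are constants $C,c,\zeta_0,R_0>0$ such that, for $R\geq R_0$ and $\mu$ near $\mu_0$, system (\ref{e:ode}) has a family of \emph{core solutions} on $[0,R]$ and a family of \emph{far-field solutions} on $[R,\infty)$. Both are parametrized by $\zeta\in\mathbb{C}$ with $|\zeta|\leq\zeta_0$ and have the following properties.
\begin{compactenum}[(i)]
\item Core solutions satisfy $p(0)=q(0)=0$. Both families satisfy $|Y(r)|\leq C\re^{-c|r-R|}$ and $|\cH(Y(R))|\leq C/R$.
\item Both families are continuous in $(\zeta,R,\mu)$ and $C^1$ in $\zeta$. As $(R,\mu)\to(\infty,\mu_0)$, the functions $Y(R+x)$ converge, in $C^1$ with respect to $\zeta$ and locally uniformly in $x$, to parametrizations of the one-dimensional problem's manifolds $W^u_\mathrm{loc}(0)$ and $W^s_\mathrm{loc}(0)$, respectively.
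\item There is a $\zeta_1>0$ such that each solution with $\sup_{r\geq R}|Y(r)|\leq\zeta_1$ is a far-field solution.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $k^2=1+\ri\sqrt\mu$ with $\alpha:=\mathrm{Im}\,k>0$, and set $V=w-\ri\sqrt\mu\,u$. System (\ref{e:ode}) is equivalent to
\[
V''+\frac{n-1}{r}V'+k^2V=g(u),\qquad u=-\mathrm{Im}\,V/\sqrt\mu .
\]
The homogeneous equation has the regular solution $\psi_0(r)=r^{1-n/2}J_{n/2-1}(kr)$ and the decaying solution $\psi_\infty(r)=r^{1-n/2}H^{(1)}_{n/2-1}(kr)$. For large $r$, they behave like multiples of $r^{(1-n)/2}\re^{-\ri kr}$ and $r^{(1-n)/2}\re^{\ri kr}$, and these expansions can be differentiated. The associated Green's function $\mathcal{G}(r,t)$ is a constant multiple of $\psi_0(\min\{r,t\})\psi_\infty(\max\{r,t\})t^{n-1}$. For each $c<\alpha$, it satisfies
\[
\sup_{r>0}\int_0^\infty\big(|\mathcal{G}(r,t)|+|\mathcal{G}_r(r,t)|\big)\re^{c|r-t|}\,\rd t\leq C .
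\]
We define the two families by
\[
V(r)=\zeta\frac{\psi_0(r)}{\psi_0(R)}+\int_0^R\mathcal{G}(r,t)g(u(t))\,\rd t,\qquad
V(r)=\zeta\frac{\psi_\infty(r)}{\psi_\infty(R)}+\int_R^\infty\mathcal{G}(r,t)g(u(t))\,\rd t .
\]
The quotients and their derivatives are bounded by $C\re^{-c|r-R|}$ on the respective intervals. Since $g(u)=\cO(u^2)$, both right-hand sides are contractions on a small ball for the norm $\sup\re^{c|r-R|}|V(r)|$, with $c=\alpha/2$ or $c=0$, uniformly in large $R$. This gives existence, the dependence on the parameters, and the bound on $Y$. Integrating (\ref{e:H}) over $[1,R]$ or $[R,\infty)$ gives the bound on $\cH$.

As $R\to\infty$, the two quotients at $r=R+x$ tend to $\re^{\mp\ri kx}$, and $\mathcal{G}(R+x,R+y)$ tends to $\re^{\ri k|x-y|}/(2\ri k)$. The limiting integral equations define $W^u_\mathrm{loc}(0)$ and $W^s_\mathrm{loc}(0)$. The convergence is locally uniform, and the tails are uniformly small in the norm with $c=\alpha/2$ because the bounds above also hold with $c=3\alpha/4$. The uniform contraction principle now gives (ii).

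Finally, a small bounded solution on $[R,\infty)$ differs from $\int_R^\infty\mathcal{G}g(u)\,\rd t$ by a bounded solution of the homogeneous equation, that is, by a multiple of $\psi_\infty$. Uniqueness in the norm with $c=0$ proves (iii).
\end{proof}


\section{Dynamics near the pulses}\label{s:pulses}

From now until the end of \S\ref{s:avg}, we assume Hypotheses~\ref{h:g} and~\ref{h:pulses}. Our goal in this section is to describe solutions that follow one pulse and then pass near the origin.

We first set $n=1$ and $\mu=\mu_0$. The origin is a saddle-focus with eigenvalues $\pm\alpha\pm\ri\omega$, where $\alpha>0$ and $\omega\neq0$. By Moser's theorem \cite{Moser} for analytic Hamiltonians with two degrees of freedom, there are real-analytic coordinates $(v^s,v^u)\in\mathbb{C}^2$ near the origin in which
\[
v^s_x=-\Lambda(\xi)v^s,\qquad v^u_x=\overline{\Lambda(\xi)}\,v^u,\qquad \xi:=v^s\overline{v^u}.
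\]
Here $\Lambda$ and $\cH$ are real-analytic functions of $\xi$ alone, with $\Lambda(0)=\alpha+\ri\omega$ and $\cH=\mathrm{Re}(c_0\xi)+\cO(|\xi|^2)$ for some $c_0\neq0$. We use the conserved quantities $h:=\cH$ and $s:=\mathrm{Im}(c_0\xi)$ as coordinates in place of $\xi$.

Let $\mathcal{D}=\{|v^s|,|v^u|\leq d\}$. We choose $d$ so small that the local manifolds in Lemma~\ref{l:core}(ii) extend beyond $\mathcal{D}$, and that each of $P_\pm$ meets $\mathcal{D}$ only in its two tails, which lie outside $[-\ell,\ell]$. Near $\xi=0$, the faces
\[
\Sin=\{|v^s|=d\}\cap\mathcal{D},\qquad \Sout=\{|v^u|=d\}\cap\mathcal{D}
\]
have coordinates $(\theta,s,h)$ and $(\varphi,s,h)$, where $\theta=\arg v^s$ and $\varphi=\arg v^u$. A solution with $\xi\neq0$ passes from $\Sin$ to $\Sout$ in time $t(s,h)$ and leaves at $\varphi=\theta+\Omega(s,h)$, where
\[
t=\frac{\ln(d^2/|\xi|)}{\mathrm{Re}\,\Lambda(\xi)},\qquad \Omega=-\arg\xi-t\,\mathrm{Im}\,\Lambda(\xi).
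\]
Since $h+\ri s=c_0\xi+\cO(|\xi|^2)$, we find for $h=0$ and $s\searrow0$ that
\begin{equation}\label{e:twist}
\Omega_s=\frac{\omega}{\alpha s}+\cO(|\ln s|),\quad \Omega_h=\frac1s+\cO(|\ln s|),\quad t_s=-\frac{1}{\alpha s}+\cO(|\ln s|),\quad t_h=\cO(|\ln s|).
\end{equation}

For $\sigma\in\{+,-\}$, the pulse $P_\sigma$ leaves $\mathcal{D}$ at a point $(\varphi_\sigma,0,0)$, and $\varphi_+\neq\varphi_-$. The flow along $P_\sigma$ defines a map $(\varphi,s,h)\mapsto(\theta,\bar s,h)$ from $\Sout$ to $\Sin$. Nondegeneracy means that $\partial\bar s/\partial\varphi\neq0$, so we can write this map as
\begin{equation}\label{e:global}
\varphi=\Phi_\sigma(s,\bar s,h),\qquad \theta=\Theta_\sigma(s,\bar s,h)
\end{equation}
with functions that are smooth near zero. For a small number $\eta>0$, we introduce the rescaled coordinates
\[
(z^u,z^s)=\big((\varphi-\varphi_\sigma)/\sqrt\eta,\ s/\eta\big)\in[-1,1]^2
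\]
on the part of $\Sout$ near $P_\sigma$. For $n>1$ and $\mu$ near $\mu_0$, we keep the same sections and the same coordinates $\theta,\varphi,s$, and let $h$ be the value of $\cH$ at the current $\mu$.

\begin{lemma}\label{l:cross}
Fix $n>1$. For each sufficiently small $\eta$, there are $h_0,\rho_0>0$ and a compact interval $J_0$ with $\mu_0$ in its interior such that the following holds for $|h|\leq h_0$, $0\leq\rho\leq\rho_0$, and $\mu\in J_0$.
\begin{compactenum}[(i)]
\item For each pair $\sigma,\sigma'\in\{+,-\}$, there are smooth functions $X^u,X^s,A,T$ of $(z^s,\bar z^u,h,\rho,\mu)$, defined for $z^s,\bar z^u\in[-1,1]$, with the following property. The solution of (\ref{e:ode}) that starts at radius $r=1/\rho$ at the point $(X^u,z^s,h)$ near $P_\sigma$ follows $P_\sigma$. It next crosses $\Sout$ at radius $r+T$, at the point $(\bar z^u,X^s,h+(n-1)\rho A)$ near $P_{\sigma'}$. The functions $X^u,X^s$ take values in $[-1,1]$, and their derivatives with respect to $z^s$ and $\bar z^u$ are bounded by $\frac18$.
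\item For each $\sigma$, there are smooth functions $X^u,\Theta,A,T$ of $(z^s,\bar z^s,h,\rho,\mu)$, defined for $z^s,\bar z^s\in[-1,1]$ and with $|X^u|\leq1$. The solution that starts at radius $r=1/\rho$ at $(X^u,z^s,h)$ near $P_\sigma$ reaches $\Sin$ at radius $r+T$, at the point $(\Theta,\eta\bar z^s,h+(n-1)\rho A)$.
\end{compactenum}
For $\rho=0$, these statements refer to the one-dimensional system, and $A=-2\int_0^Tpq\,\rd x$.
\end{lemma}

\begin{proof}
First, let $(h,\rho,\mu)=(0,0,\mu_0)$. Given $s=\eta z^s$ and $\bar\varphi=\varphi_{\sigma'}+\sqrt\eta\,\bar z^u$, we have to solve
\begin{equation}\label{e:lock}
\Theta_\sigma(s,\bar s,0)+\Omega(\bar s,0)=\bar\varphi+2\pi m
\end{equation}
for $\bar s$. On the interval $\frac\eta2\re^{-6\pi\alpha/|\omega|}\leq\bar s\leq\frac\eta2$, the left-hand side is strictly monotone by (\ref{e:twist}), and its range has length $6\pi+o(1)$ as $\eta\to0$. Changing $z^s$ and $\bar z^u$ changes the two sides by $\cO(\sqrt\eta)$. Hence, for a suitable fixed integer $m$, equation (\ref{e:lock}) has a unique solution $\bar s$ in this interval, and its derivatives with respect to $s$ and $\bar\varphi$ are $\cO(\eta)$. We set
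\[
X^s=\bar s/\eta\in(0,\tfrac12],\qquad X^u=(\Phi_\sigma(s,\bar s,0)-\varphi_\sigma)/\sqrt\eta=\cO(\sqrt\eta).
\]
The derivatives of these functions with respect to $z^s$ and $\bar z^u$ are $\cO(\sqrt\eta)$.

Now fix $\eta$. The orbit segments just found form a compact family, have bounded length, and cross the sections transversely. In the variable $x=r-1/\rho$, the coefficient $1/r$ in (\ref{e:ode}) equals $\rho/(1+\rho x)$, which is smooth up to $\rho=0$. The return map to $\Sout$ is therefore smooth in $(h,\rho,\mu)$. At the unperturbed values, it satisfies
\[
\frac{\partial\bar\varphi}{\partial\varphi}=\frac{\partial\theta}{\partial\varphi}+\Omega_s\frac{\partial\bar s}{\partial\varphi}\neq0 .
\]
The implicit function theorem extends $X^u$ and $X^s$ to nearby $(h,\rho,\mu)$, and the bounds persist. By (\ref{e:H}), the change in $h$ is $(n-1)\rho A$ with $A=-2\int_0^Tpq\,(1+\rho x)^{-1}\rd x$. This proves (i). Statement (ii) follows in the same way directly from (\ref{e:global}).
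\end{proof}

For $\sigma'=\sigma$ and $\rho=0$, the map $(z^u,z^s)\mapsto(X^u,X^s)(z^s,z^u,h,0,\mu)$ is a contraction. Its fixed point $z_\sigma(h,\mu)$ is smooth and corresponds to a periodic orbit of the one-dimensional system, namely a periodic array of pulses $P_\sigma$. We denote its action by $A_\sigma(h,\mu)$ and its period by $T_\sigma(h,\mu)$.

\begin{lemma}\label{l:periodic}
If $\eta$ is sufficiently small, then $A_+>0>A_-$ and $\partial_hT_+\cdot\partial_hT_->0$ at $(h,\mu)=(0,\mu_0)$.
\end{lemma}

\begin{proof}
As $\eta\to0$, the periodic orbit converges locally uniformly to $P_\sigma$. During its passage through $\mathcal{D}$, it is bounded by $C(\re^{-\alpha x/2}+\re^{-\alpha(t-x)/2})$ for $0\leq x\leq t$. Dominated convergence and (\ref{e:pulse}) give $A_\sigma(0,\mu_0)\to\cE_1(P_\sigma,\mu_0)$.

Along the family, the coordinate $s=s(h)>0$ satisfies $\Theta_\sigma(s,s,h)+\Omega(s,h)=\Phi_\sigma(s,s,h)+2\pi m$. Differentiating at $h=0$ and using (\ref{e:twist}), we obtain $s'(0)=-\alpha/\omega+o(1)$. The time spent outside $\mathcal{D}$ has bounded derivatives, so
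\[
\partial_hT_\sigma=t_ss'(0)+t_h+\cO(1)=\frac{1+o(1)}{\omega s(0)} .
\]
This has the sign of $\omega$ for both values of $\sigma$.
\end{proof}

We now fix $\eta$, and then $h_0$, $\rho_0$, and $J_0$, so small that both lemmas hold, that $A_+>0>A_-$ on $[-h_0,h_0]\times J_0$, and that the segments in Lemma~\ref{l:cross} are within $\kappa$ of the pulses on $[-\ell,\ell]$.


\section{Construction of radial patterns}\label{s:matching}

We concatenate a core solution, $N$ segments from Lemma~\ref{l:cross}, and a far-field solution. By Lemma~\ref{l:core}, the core solutions on $[0,R]$ that end in $\Sout$ form a graph $(s,h)=(b^u_1,b^u_2)(\varphi,R,\mu)$. Likewise, the far-field solutions on $[R,\infty)$ that start in $\Sin$ form a graph $(s,h)=(b^s_1,b^s_2)(\theta,R,\mu)$. These functions are continuous. After increasing $R_0$ and shrinking $J_0$, we have
\begin{equation}\label{e:b}
|b_1^u|,|b_1^s|\leq\eta,\qquad |b_2^u|,|b_2^s|\leq C/R\qquad\text{for }R\geq R_0,\ \mu\in J_0 .
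\end{equation}

Fix a word $(\sigma_1,\dots,\sigma_N)\in\{+,-\}^N$ and a radius $R\geq\max\{R_0,N/\delta_0\}$, where $\delta_0>0$ is a small constant. Our unknown is
\[
z=(z^u_1,\dots,z^u_N,z^s_1,\dots,z^s_{N+1})\in[-1,1]^{2N+1}.
\]
Given $z$, we set $\varphi_1=\varphi_{\sigma_1}+\sqrt\eta\,z^u_1$, $r_1=R$, and $h_1=b^u_2(\varphi_1,R,\mu)$, and define recursively
\begin{equation}\label{e:rec}
h_{j+1}=h_j+\frac{n-1}{r_j}A_j,\qquad r_{j+1}=r_j+T_j,\qquad 1\leq j\leq N .
\end{equation}
For $j<N$, the subscript $j$ indicates the functions of Lemma~\ref{l:cross}(i) for the pair $(\sigma_j,\sigma_{j+1})$, evaluated at $(z^s_j,z^u_{j+1},h_j,1/r_j,\mu)$. For $j=N$, it indicates the functions of Lemma~\ref{l:cross}(ii) for $\sigma_N$, evaluated at $(z^s_N,z^s_{N+1},h_N,1/r_N,\mu)$. By induction, $r_j\geq R$ and $|h_j|\leq C/R+C\delta_0\leq h_0$ if $\delta_0$ is small and $R_0$ is large. The recursion is therefore well defined.

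The matching conditions are
\begin{equation}\label{e:match}
\begin{aligned}
z^s_1&=b^u_1(\varphi_1,R,\mu)/\eta, &\qquad z^u_j&=X^u_j\quad(1\leq j\leq N),\\
z^s_{j+1}&=X^s_j\quad(1\leq j<N), &\qquad z^s_{N+1}&=b^s_1(\Theta_N,r_{N+1},\mu)/\eta,
\end{aligned}
\end{equation}
together with the scalar equation
\begin{equation}\label{e:D}
D(z,R,\mu):=h_{N+1}-b^s_2(\Theta_N,r_{N+1},\mu)=0 .
\end{equation}
We write (\ref{e:match}) as $z=\mathcal{T}(z,R,\mu)$. By Lemma~\ref{l:cross} and (\ref{e:b}), the map $\mathcal{T}$ is continuous and takes the cube $[-1,1]^{2N+1}$ into itself.

Every solution of (\ref{e:match})--(\ref{e:D}) gives a localized radial solution, which depends continuously on $(z,R,\mu)$ in $L^2(r^{n-1}\rd r)$. This solution has $N$ rings in $[R,r_{N+1}]$, where $r_{N+1}\leq R+CN$, and decays exponentially away from this interval. In particular,
\begin{equation}\label{e:mass}
C^{-1}NR^{n-1}\leq\int_0^\infty u^2\,r^{n-1}\,\rd r\leq CNR^{n-1}.
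\end{equation}
By Lemma~\ref{l:core}(i)--(ii), the core solution first crosses $\Sout$ at $r=R$, provided $R_0$ is large and $J_0$ is small. The successive crossings of $\Sout$ thus occur at $r_1,\dots,r_N$ and reveal the letters $\sigma_1,\dots,\sigma_N$. Hence, different words give different solutions.


\section{The averaged vector field}\label{s:avg}

It remains to understand (\ref{e:D}). In the slow time $\tau=j/R$ and the rescaled radius $\lambda=r/R$, the recursion (\ref{e:rec}) suggests the averaged system
\begin{equation}\label{e:avg}
\dot h=\frac{n-1}{\lambda}A_\sigma(h,\mu),\qquad \dot\lambda=T_\sigma(h,\mu).
\end{equation}
This is the equation for $\cH$ found in \cite{Radial}, written for the arrays of pulses. Starting from $(h,\lambda)=(0,1)$, we solve (\ref{e:avg}) with $\sigma=+$ for time $\tau_+$ and then with $\sigma=-$ for time $\tau_-$. We denote the final value of $h$ by $\mathfrak{h}(\tau_+,\tau_-,\mu)$. For small $\delta_0$, this is a smooth function on $\{\tau_\pm\geq0,\ \tau_++\tau_-\leq\delta_0\}\times J_0$.

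\subsection{Averaging}

\begin{lemma}\label{l:avg}
Let $N=N_++N_-$, and let $\sigma^0$ be the word that consists of $N_+$ letters $+$ followed by $N_-$ letters $-$. If the word $\sigma$ differs from $\sigma^0$ in at most $b$ places, then every solution of (\ref{e:match}) satisfies
\[
\Big|D(z,R,\mu)-\mathfrak{h}\Big(\frac{N_+}{R},\frac{N_-}{R},\mu\Big)\Big|\leq\frac{C(1+b)}{R},
\]
where $C$ does not depend on $N_\pm$, $b$, $R$, $\mu$, or the word.
\end{lemma}

\begin{proof}
Call an index $j$ good if $1<j<N$ and $\sigma_{j-1}=\sigma_j=\sigma_{j+1}=\sigma^0_j$. At most $3b+4$ indices are not good. Let $e_j\leq2$ be the distance between $(z^u_j,z^s_j)$ and $z_{\sigma_j}(h_j,\mu)$ in the maximum norm. We have $|h_{j+1}-h_j|+1/r_j\leq C/R$. Comparing (\ref{e:match}) with the fixed-point equation for $z_{\sigma_j}$ therefore gives
\[
e_j\leq\frac18(e_{j-1}+e_j+e_{j+1})+\frac CR
\]
for good $j$. Summing over $j$ and using $N\leq\delta_0R$, we obtain $\sum_je_j\leq C(1+b)$.

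For good $j$, the pair $(A_j,T_j)$ differs from $(A_{\sigma^0_j},T_{\sigma^0_j})(h_j,\mu)$ by $\cO(e_j+e_{j+1}+1/R)$. For the other indices, the difference is bounded. Thus, $(h_j,r_j/R)$ follows the Euler scheme with step size $1/R$ for (\ref{e:avg}), up to errors whose sum is $\cO((1+b)/R)$. By (\ref{e:b}), the initial error and the term $b^s_2$ in (\ref{e:D}) are $\cO(1/R)$. The discrete Gronwall inequality on the bounded time interval $[0,N/R]$ completes the proof.
\end{proof}

For a given word, only $R$ is at our disposal, and varying it moves $(N_+/R,N_-/R)$ along a ray. We therefore need a ray on which $\mathfrak{h}$ changes sign. This is most delicate for $n=2$, where the leading effect of curvature cancels and we need the second assertion of Lemma~\ref{l:periodic}.

\begin{lemma}\label{l:ray}
There are $\vartheta\in(0,1)$ and $\tau_1,\tau_2\in(0,\delta_0)$ such that
\[
\mathfrak{h}(\vartheta\tau_1,(1-\vartheta)\tau_1,\mu_0)<0<\mathfrak{h}(\vartheta\tau_2,(1-\vartheta)\tau_2,\mu_0).
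\]
\end{lemma}

\begin{proof}
We omit $\mu_0$ and set $\beta=1/(n-1)$. By (\ref{e:dA}), we have $A_\sigma'=-T_\sigma$, and hence $\lambda^{n-1}A_\sigma(h)$ is constant along solutions of (\ref{e:avg}). Consider the trajectory on which $h$ rises from $0$ to a small value $\bar h>0$, at $\lambda=\bar\lambda$, and then returns to $0$. On both stages, $\lambda=\bar\lambda\,(A_\sigma(\bar h)/A_\sigma(h))^\beta$. Their durations are therefore
\[
\tau_\sigma(\bar h)=\frac{\beta\bar\lambda}{|A_\sigma(0)|}\,y_\sigma(\bar h),\qquad
y_\sigma(h):=B_\sigma(h)^\beta\int_0^hB_\sigma(\tilde h)^{-1-\beta}\,\rd\tilde h,\qquad B_\sigma:=\frac{A_\sigma}{A_\sigma(0)} .
\]
The function $y_\sigma$ solves $B_\sigma y_\sigma'-\beta B_\sigma'y_\sigma=1$ with $y_\sigma(0)=0$. Comparing Taylor coefficients gives
\[
y_\sigma(h)=h+\frac{(1-\beta)T_\sigma(0)}{2A_\sigma(0)}h^2+\cO(h^3)\quad\text{for all }n>1,\qquad
y_\sigma(h)=h-\frac{T_\sigma'(0)}{6A_\sigma(0)}h^3+\cO(h^4)\quad\text{for }n=2 .
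\]
By Lemma~\ref{l:periodic}, the quadratic coefficients of $y_+$ and $y_-$ have opposite signs if $n\neq2$. The cubic coefficients have opposite signs if $n=2$.

In either case, the ratio $\tau_-(\bar h)/\tau_+(\bar h)$ has a positive limit as $\bar h\to0$ and is not constant on any interval $(0,\epsilon)$. Choose two small values of $\bar h$ at which it takes different values, and choose $\vartheta$ so that $(1-\vartheta)/\vartheta$ lies strictly between them. We have $\mathfrak{h}(\tau_+(\bar h),\tau_-(\bar h))=0$, and $\mathfrak{h}$ is strictly decreasing in its second argument because $A_-<0$. Hence, $\mathfrak{h}$ has opposite signs at the two points of the ray whose first coordinates are the two values of $\tau_+(\bar h)$.
\end{proof}

\subsection{Exponentially many solutions and unbounded branches}

\begin{proof}[Proof of Theorem~\ref{t:below}(i)]
Let $\mu=\mu_0$, take $\vartheta,\tau_1,\tau_2$ from Lemma~\ref{l:ray}, and set $N_+=\lfloor\vartheta N\rfloor$ and $N_-=N-N_+$. For a small $\epsilon\in(0,\vartheta/2)$, consider the $2^{\lfloor\epsilon N\rfloor}$ words that agree with $\sigma^0$ except possibly in the first $\lfloor\epsilon N\rfloor$ places. If $\epsilon$ is small and $N$ is large, Lemmas~\ref{l:avg} and~\ref{l:ray} show that, for each such word, all solutions of (\ref{e:match}) have $D<0$ at $R=N/\tau_1$ and $D>0$ at $R=N/\tau_2$.

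Let $K$ be the closed interval with these two endpoints, and let $\pi_K:\R\to K$ be the nearest-point projection. Choose $\iota\in\{\pm1\}$ so that $\iota D$ is positive at the right endpoint and negative at the left endpoint. By Brouwer's theorem, the map
\[
(z,R)\longmapsto\big(\mathcal{T}(z,R,\mu_0),\ \pi_K(R-\iota D(z,R,\mu_0))\big)
\]
has a fixed point in $[-1,1]^{2N+1}\times K$. The signs of $D$ exclude $R\in\partial K$, and therefore $D=0$ at the fixed point. Each word thus gives a localized radial solution, and these solutions are distinct. Since $R$ is comparable to $N$, the assertion follows from (\ref{e:mass}) upon choosing $N=\lfloor c_1L\rfloor$ with $c_1>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:below}(ii)]
Let $K\subset J\cap J_0$ be a compact interval with $\mu_0$ in its interior. Define $\vartheta\in(0,1)$ anew by requiring that
\[
f(\mu):=\vartheta A_+(0,\mu)+(1-\vartheta)A_-(0,\mu)
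\]
vanishes at $\mu_0$. By (\ref{e:dA}), $f$ is strictly increasing. We use the word $\sigma^0$ with $N_+=\lfloor\vartheta N\rfloor$. Lemma~\ref{l:avg} and Taylor expansion of $\mathfrak{h}$ at the origin show that all solutions of (\ref{e:match}) satisfy
\[
D=\frac{(n-1)N}{R}\Big(f(\mu)+\cO\Big(\frac1N+\frac NR\Big)\Big).
\]
Fix $N$ large and then $R_1\gg N$. For all $R\geq R_1$, we then have $D<0$ at the left endpoint of $K$ and $D>0$ at its right endpoint. As before, the fixed points of
\[
(z,\mu)\longmapsto\big(\mathcal{T}(z,R,\mu),\ \pi_K(\mu-D(z,R,\mu))\big)
\]
solve (\ref{e:match})--(\ref{e:D}).

Browder's theorem \cite{Browder} states that, for a continuous family of self-maps of a compact convex set parametrized by a compact interval, the fixed points contain a continuum that projects onto the whole interval. We apply it on $[R_1,R_2]$ and let $R_2\to\infty$. The usual limiting argument for continua \cite[Chapter~I]{Whyburn} gives a connected set of fixed points on which $R$ is unbounded. By (\ref{e:mass}), the corresponding connected set of solutions is unbounded.
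\end{proof}


\section{Collapse above the Maxwell point}\label{s:above}

We now prove Theorem~\ref{t:above}. Throughout this section, $n\in\{2,3\}$, $\muM<\mu\leq\mu_1$, and $\delta:=\mu-\muM$. Constants denoted by $C$ depend only on $g$ and $\mu_1$.

\begin{lemma}\label{l:apriori}
Every localized radial solution satisfies $|u|\leq C$ and
\begin{equation}\label{e:local}
|Y(r)|^2\leq C\int_r^{r+1}u(t)^2\,\rd t\qquad\text{for }r\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(x)=\exp(-\sqrt{1+|x-x_0|^2})$, so that $|\nabla\chi|+|\Delta\chi|\leq C\chi$, and let $W=U+\Delta U$. Multiplying the steady-state equation by $\chi U$ and integrating by parts gives
\[
\frac12\int\chi W^2-\int\chi\,g(U)U\leq C\int\chi\,(|\nabla U|^2+U^2).
\]
A further integration by parts shows that $\int\chi|\nabla U|^2\leq\epsilon\int\chi W^2+C_\epsilon\int\chi U^2$ for each $\epsilon>0$. Since $-g(U)U$ grows at least quartically, we conclude that $\int\chi(W^2+U^2)\leq C$. Thus, $U$ is bounded in $H^2$ on every unit ball, and hence in $L^\infty$ as $n\leq3$.

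Consequently, $F'(u)/u$ is bounded, and $Y$ solves a linear system with uniformly bounded coefficients on $r\geq1$. If (\ref{e:local}) failed, we could normalize a sequence of solutions by $|Y(r_j)|=1$ and extract a nonzero uniform limit of $Y(r_j+\cdot)$ on $[0,1]$ whose first component vanishes. The first three equations in (\ref{e:ode}) would then force $p$, $w$, and $q$ to vanish in the limit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:above}]
Let $Y$ be a localized radial solution. It decays exponentially by Lemma~\ref{l:core}(iii), although we do not yet have uniform constants. A direct computation using (\ref{e:ode}) and (\ref{e:H}) gives the identity
\[
\frac{\rd}{\rd r}\Big(\frac{r^{n-1}\cH}{n-1}+r^{n-2}wp\Big)=r^{n-2}\Big(\frac{w^2}{2}+F(u)-\frac{wp}{r}\Big)=
\begin{cases}\cL-\dfrac{p^2}{2r^2},&n=2,\\[1ex] r\cL+(u+u'')p,&n=3,\end{cases}
\]
where $\cL$ is the one-dimensional density evaluated on $u$. Set $m(r)=r^{-2}$ for $n=2$ and $m(r)=1$ for $n=3$. Since $Y$ is bounded on $r\geq1$, we have $|\cH|\leq C|Y|^2$ there. Integration over $[a,\infty)$ with $a\geq1$ yields
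\begin{equation}\label{e:upper}
\int_a^\infty r^{n-2}\cL\,\rd r\leq Ca^{n-1}|Y(a)|^2+C\int_a^\infty m\,|Y|^2\,\rd r .
\end{equation}

Next, we bound the left-hand side from below. Write $\cL=\cL_\mathrm{M}+\delta u^2/2$, where $\cL_\mathrm{M}$ is the density at $\mu=\muM$. For $b\geq1$, extend $u|_{[b,\infty)}$ to a function in $H^2(\R)$ by a cubic polynomial on $[b-1,b]$ and by zero further to the left. The added piece has energy at most $C|Y(b)|^2$. The definition (\ref{e:muM}) of $\muM$ therefore gives
\[
\int_b^\infty\cL_\mathrm{M}\,\rd r\geq-C|Y(b)|^2 .
\]
For $n=2$, we use this with $b=a$. For $n=3$, we also use
\[
\int_a^\infty r\cL_\mathrm{M}\,\rd r=a\int_a^\infty\cL_\mathrm{M}\,\rd r+\int_a^\infty\!\!\int_b^\infty\cL_\mathrm{M}\,\rd r\,\rd b .
\]
Let $I(a):=\int_a^\infty u^2r^{n-2}\,\rd r$. Combining these bounds with (\ref{e:upper}) and (\ref{e:local}), we arrive at
\begin{equation}\label{e:key}
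\delta\,I(a)\leq C_1a\,\big(I(a)-I(a+1)\big)+C_1\int_a^\infty m\,u^2\,\rd r,\qquad a\geq1 .
\end{equation}

Let $a_0=\max\{1,2C_1/\delta\}$, and take $a=1$ in (\ref{e:key}). For $n=2$, the right-hand side is bounded by $C$. For $n=3$, it is bounded by $Ca_0+C_1I(1)/a_0\leq C/\delta+\delta I(1)/2$. In both cases $I(1)\leq C\delta^{1-n}$, which proves (i).

For $a\geq a_0$, the last term in (\ref{e:key}) is at most $C_1I(a)/a\leq\delta I(a)/2$. Hence
\[
I(a+1)\leq\Big(1-\frac{\delta}{2C_1a}\Big)I(a).
\]
The harmonic series diverges, so $I(a)\to0$ as $a\to\infty$ at a rate that does not depend on the solution. By (\ref{e:local}), we have $|Y(a)|^2\leq CI(a)$. There is consequently a radius $R$, depending only on $g$ and $\mu$, beyond which every localized radial solution satisfies $|Y|\leq\zeta_1$. Lemma~\ref{l:core}(i) and~(iii), together with the bound $|u|\leq C$, now give (ii).
\end{proof}


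\section{Odd nonlinearities}\label{s:odd}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
It suffices to consider $\mu$ in an interval $[\mu_1,\mu_2]\subset(0,\muM)$. We work in the space $\mathcal{X}$ of radial functions in $H^2(\R^n)$ with the norm given by $\|U\|^2=\int(U+\Delta U)^2+\mu_1U^2$. This space embeds into $L^\infty$, and it embeds compactly into $L^m$ for $2<m<\infty$ \cite{Strauss}. Hence, $\cE_n(\cdot,\mu)$ is smooth and even, and its bounded Palais--Smale sequences have convergent subsequences. Its critical points are localized radial solutions. Since $g$ is odd, Hypothesis~\ref{h:g} gives a constant $C_g>0$ with $\int_0^Ug\leq C_g\min\{U^2,U^4\}$.

Fix an orthonormal basis of $\mathcal{X}$, and let $Z_k$ be the orthogonal complement of its first $k-1$ vectors. By compactness, $\epsilon_k:=\sup\{\|U\|_{L^4}:U\in Z_k,\ \|U\|=1\}$ tends to zero. With $b_k:=(4C_g\epsilon_k^4)^{-1/2}\to\infty$, we have
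\begin{equation}\label{e:sphere}
\cE_n(U,\mu)\geq b_k^2/4\qquad\text{for }U\in Z_k,\ \|U\|=b_k,\ \mu\geq\mu_1 .
\end{equation}

\paragraph{A sphere of negative energy.}
As $\mu_2<\muM$, there is a function $\phi\in C_c^\infty((0,\ell))$, for some $\ell$, with $\cE_1(\phi,\mu_2)<0$. Let $B=[-1,1]^k$. For $t\in\partial B$ and an integer $M\geq1$, define
\[
\gamma_0(t)(x)=\sum_{i=1}^k\sum_{j=1}^M\mathrm{sign}(t_i)\,\pi_{[0,1]}(M|t_i|-j+1)\ \phi\big(|x|-R-(iM+j)\ell\big).
\]
This map is odd and continuous, and the summands have disjoint supports. At least $M$ of the coefficients equal $\pm1$, and at most $k$ of them have modulus strictly between $0$ and $1$. As $R\to\infty$, we therefore have
\[
\frac{\cE_n(\gamma_0(t),\mu_2)}{|S^{n-1}|R^{n-1}}\leq M\cE_1(\phi,\mu_2)+k\max_{0\leq a\leq1}\cE_1(a\phi,\mu_2)+o(1)
\]
uniformly in $t$. Choosing first $M$ and then $R$ large, we obtain $\cE_n(\gamma_0(t),\mu)<0$ and $\|\gamma_0(t)\|>b_k$ for all $t\in\partial B$ and $\mu\leq\mu_2$.

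\paragraph{Minimax values.}
Let $\Gamma_k$ be the set of odd continuous maps $\gamma:B\to\mathcal{X}$ that agree with $\gamma_0$ on $\partial B$, and set
\[
c_k(\mu)=\inf_{\gamma\in\Gamma_k}\max_{t\in B}\cE_n(\gamma(t),\mu).
\]
For $\gamma\in\Gamma_k$, the set $\{t:\|\gamma(t)\|<b_k\}$ is a symmetric open neighborhood of $0$ in the interior of $B$. By the Borsuk--Ulam theorem, the first $k-1$ coordinates of $\gamma$ vanish at some point of its boundary. Thus, (\ref{e:sphere}) gives $c_k(\mu)\geq b_k^2/4$. Each function $c_k$ is nondecreasing, so at almost every $\mu\in(\mu_1,\mu_2)$ all of them are differentiable. We fix such a $\mu$ and show that $c:=c_k(\mu)$ is a critical value.

\paragraph{Critical points.}
Take $\delta_j\searrow0$ and $\gamma_j\in\Gamma_k$ with $\max\cE_n(\gamma_j,\mu+\delta_j)\leq c_k(\mu+\delta_j)+\delta_j$. Then $\max\cE_n(\gamma_j,\mu)\leq c+o(1)$. If $U=\gamma_j(t)$ satisfies $\cE_n(U,\mu)\geq c-\delta_j$, then
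\[
\frac12\|U\|_{L^2}^2=\frac{\cE_n(U,\mu+\delta_j)-\cE_n(U,\mu)}{\delta_j}\leq c_k'(\mu)+2+o(1).
\]
Since $\|U\|^2\leq2\cE_n(U,\mu)+2C_g\|U\|_{L^2}^2$, all such $U$ lie in a ball $\|U\|\leq M_0$ that does not depend on $j$.

Suppose that $c$ is not a critical value. By compactness of bounded Palais--Smale sequences, the gradient of $\cE_n(\cdot,\mu)$ is then bounded away from zero on $\{\|U\|\leq M_0+1,\ |\cE_n-c|\leq\epsilon\}$ for some $\epsilon\in(0,c)$. The equivariant deformation lemma \cite[Lemma~3.1]{Willem} provides an $\epsilon'>0$ and an odd continuous map that does not increase the energy, fixes $\{\cE_n\leq0\}$, and sends $\{\|U\|\leq M_0,\ \cE_n\leq c+\epsilon'\}$ into $\{\cE_n\leq c-\epsilon'\}$. Composing it with $\gamma_j$ for large $j$ gives an element of $\Gamma_k$ whose maximal energy is less than $c$, a contradiction.

We have found solutions $U_k$ with $\cE_n(U_k,\mu)=c_k(\mu)\to\infty$. They satisfy $\cE_n(U_k,\mu)=\int\big(\frac12g(U_k)U_k-\int_0^{U_k}g\big)\rd x$, and they are uniformly bounded by the first part of the proof of Lemma~\ref{l:apriori}, which applies for all $\mu>0$. Hence $\cE_n(U_k,\mu)\leq C\|U_k\|_{L^2}^2$, and the $L^2$-norms tend to infinity as well.
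\end{proof}


\section{Discussion}

The collapse of radial snaking combines two different effects. Above the Maxwell point, it is a property of the equation itself: no localized radial solution in two or three dimensions can be large, whatever its shape. Below the Maxwell point, it is a property of the particular branches on which one family of rolls fills the whole pattern. Once the rolls may be interrupted, the proportion of pulses with positive energy becomes an additional parameter. Each mixture then has its own balance point, and Theorem~\ref{t:below}(ii) shows that the resulting unbounded branches are dense in the parameter region covered by Hypothesis~\ref{h:pulses}.

Some questions remain. For the quadratic--cubic equation, existence below the Maxwell point is conditional on Hypothesis~\ref{h:pulses}, and we have not proved that the rolls computed in \cite{Radial} attain the threshold (\ref{e:muM}). For odd nonlinearities, we do not know whether the exceptional null set in Theorem~\ref{t:odd} is empty. Our theorems make no statement at $\mu=\muM$.

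Finally, we have not studied stability. The rings of negative energy in Theorem~\ref{t:below} are compressed in the tangential direction, and we expect thick layers of them to buckle under nonradial perturbations. It would be interesting to know whether a finer mixture of the two kinds of rings can be stable.


\begin{thebibliography}{99}
\small

\bibitem{Beck} M.~Beck, J.~Knobloch, D.~J.~B. Lloyd, B.~Sandstede and T.~Wagenknecht. Snakes, ladders, and isolas of localized patterns. \emph{SIAM J. Math. Anal.} \textbf{41} (2009) 936--972.

\bibitem{BL} H.~Berestycki and P.-L. Lions. Nonlinear scalar field equations II: Existence of infinitely many solutions. \emph{Arch. Ration. Mech. Anal.} \textbf{82} (1983) 347--375.

\bibitem{vdB} J.~B. van den Berg, G.~W. Duchesne and J.-P. Lessard. From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs. Preprint (2025).

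\bibitem{Radial} J.~J. Bramburger, D.~Altschuler, C.~I. Avery, T.~Sangsawang, M.~Beck, P.~Carter and B.~Sandstede. Localized radial roll patterns in higher space dimensions. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{18} (2019) 1420--1453; arXiv:2203.11345.

\bibitem{Review} J.~J. Bramburger, D.~J. Hill and D.~J.~B. Lloyd. Localized patterns. \emph{SIAM Rev.} \textbf{68} (2026) 217--292.

\bibitem{Browder} F.~E. Browder. On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasil. Math.} \textbf{4} (1960) 183--191.

\bibitem{Buffoni} B.~Buffoni and E.~S\'er\'e. A global condition for quasi-random behavior in a class of conservative systems. \emph{Comm. Pure Appl. Math.} \textbf{49} (1996) 285--305.

\bibitem{dAvenia} P.~d'Avenia, A.~Pomponio and J.~Schino. Radial and non-radial multiple solutions to a general mixed dispersion NLS equation. arXiv:2202.02823.

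\bibitem{Devaney} R.~L. Devaney. Homoclinic orbits in Hamiltonian systems. \emph{J. Differential Equations} \textbf{21} (1976) 431--438.

\bibitem{Glasner} K.~Glasner and A.~E. Lindsay. The stability and evolution of curved domains arising from one-dimensional localized patterns. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{12} (2013) 650--673.

\bibitem{Hill} D.~J. Hill. The role of spatial dimension in the emergence of localised radial patterns from a Turing instability. arXiv:2405.16927.

\bibitem{Jeanjean} L.~Jeanjean. On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{129} (1999) 787--809.

\bibitem{LM} A.~Leizarowitz and V.~J. Mizel. One dimensional infinite-horizon variational problems arising in continuum mechanics. \emph{Arch. Ration. Mech. Anal.} \textbf{106} (1989) 161--194.

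\bibitem{Lloyd} D.~J.~B. Lloyd and B.~Sandstede. Localized radial solutions of the Swift--Hohenberg equation. \emph{Nonlinearity} \textbf{22} (2009) 485--524.

\bibitem{Malchiodi} A.~Malchiodi, W.-M. Ni and J.~Wei. Multiple clustered layer solutions for semilinear Neumann problems on a ball. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{22} (2005) 143--163.

\bibitem{McCalla} S.~McCalla and B.~Sandstede. Snaking of radial solutions of the multi-dimensional Swift--Hohenberg equation: a numerical study. \emph{Phys. D} \textbf{239} (2010) 1581--1592.

\bibitem{McCalla2} S.~McCalla and B.~Sandstede. Spots in the Swift--Hohenberg equation. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{12} (2013) 831--877.

\bibitem{Moser} J.~Moser. On the generalization of a theorem of A.~Liapounoff. \emph{Comm. Pure Appl. Math.} \textbf{11} (1958) 257--271.

\bibitem{Pomeau} Y.~Pomeau. Front motion, metastability and subcritical bifurcations in hydrodynamics. \emph{Phys. D} \textbf{23} (1986) 3--11.

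\bibitem{Strauss} W.~A. Strauss. Existence of solitary waves in higher dimensions. \emph{Comm. Math. Phys.} \textbf{55} (1977) 149--162.

\bibitem{Struwe} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} \textbf{160} (1988) 19--64.

\bibitem{Whyburn} G.~T. Whyburn. \emph{Topological Analysis}. Princeton University Press, 1958.

\bibitem{Willem} M.~Willem. \emph{Minimax Theorems}. Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
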